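\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof for the Capacity of PIR over Star Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In private information retrieval (PIR) over the star graph $S_N$, a central server holds $N-1$ files, and each file has one more copy on a server of its own. Sadeh, Gu and Tamo proved that the capacity of this system is $\Theta(N^{-1/2})$. We give a short proof of both halves of their theorem, with no loss in the constants. For the upper bound, we reuse one answer of the center to decode about $\sqrt{2N}$ files at the cost of a single retrieval. For the lower bound, we color the files independently at random. In a separate section, which this proof does not need, we refine the first argument and obtain the exact capacity of every star.
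\end{abstract}

\section{Introduction}

A private information retrieval (PIR) scheme \cite{CKGS} lets a user download a file from several servers so that no single server learns which file was wanted. The best possible ratio of file size to download is called the capacity. Sun and Jafar \cite{SJ} computed it for servers that each hold the whole database. Raviv, Tamo and Yaakobi \cite{RTY} proposed a sparser model, in which the servers are the vertices of a graph and each edge is a file kept at its two endpoints.

Sadeh, Gu and Tamo \cite{SGT} studied this model for non-colluding servers. Their main theorem, $\mathscr{C}(S_N)=\Theta(N^{-1/2})$, gives the order of the capacity of the star on $N$ vertices. We prove it in the following explicit form.

\begin{theorem}\label{thm-main}
For every $N\ge 2$,
\[
\frac{1}{2\sqrt N-1}\le \mathscr{C}(S_N)\le \frac{1}{\sqrt{2N}-3/2}.
\]
In particular, $\mathscr{C}(S_N)=\Theta(N^{-1/2})$.
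\end{theorem}

The upper bound in \cite{SGT} is $1/(\sqrt{2N}-2)$. Its proof derives an inequality between a server and its neighbors through two chains of information inequalities, splits the leaves at a threshold that depends on the scheme, and minimizes over the threshold. Kong \emph{et al.} \cite{KMMTU} sharpened the bound to $1/(\sqrt{2(N-1)}-1/2)$ with the help of a symmetrization argument.

The lower bound in \cite{SGT} is $1/(2\sqrt{N-1}+1)$ when $N-1$ is the square of a prime power. It comes from a coloring of the lines of an affine plane, and it extends to other $N$, up to a constant factor, through Bertrand's postulate and dummy files. Yao and Jafar \cite{YJ} gave another scheme for all stars and proved that $\mathscr{C}(S_5)=5/12$. The simplest earlier scheme known to us is that of Shanbhag and Krishnan \cite{SK}. There the user downloads a random set of files from the leaves and hides it, together with the desired index, in a random partition into parts of equal size. This requires a divisibility condition, dummy files, and a count of the arrangements to show that the center learns nothing.

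Our proof avoids these steps. For the upper bound, we run the scheme for all files with one common query to the center. The bound then follows from the subadditivity of entropy, with no threshold, optimization or symmetrization. The order in which we decode the files is the one behind the cut-set bound for regenerating codes \cite{DGWWR}; see \cite[Section 1.2]{Duursma}.

For the lower bound, the center returns sums over the parts of a random partition, as in \cite{SK} and in the earlier Partition and Code scheme of Kadhe \emph{et al.} \cite{KGHRS}. The difference is that we choose the partition first, by giving the files independent colors. The query to the center then does not involve the desired index at all, each leaf sees one biased coin, and no condition on $N$ arises.

The common query also leads to the exact value of $\mathscr{C}(S_N)$, which to our knowledge was open for $N>5$ (see \cite{KMMTU,SK}). For this we adapt a method from the theory of exact-repair codes \cite{PK,Duursma,Tian} and show that the scheme of \cite{YJ} is optimal. Table~\ref{table} lists the results.

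\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|c|}
\hline
Result ($K=N-1$) & Parameter & Reference\\ \hline\hline
$\mathscr{C}(S_N)\le 1/t$ & largest $t$ with $1+\dots+t\le K$ & Theorem~\ref{thm-upper}\\ \hline
$\mathscr{C}(S_N)\ge (m-1+K/m)^{-1}$ & any integer $m\ge1$ & Theorem~\ref{thm-lower}\\ \hline
$\mathscr{C}(S_N)=\frac{r(K+r-2)}{K(K-1+r(r-1))}$ for $K\ge 2$ & least $r\ge 2$ with $r(r-1)\ge K-1$ & Theorem~\ref{thm-exact}\\ \hline
\end{tabular}
\caption{The first two rows prove Theorem~\ref{thm-main}.}\label{table}
\end{table}

Section~\ref{sec-model} fixes the model. Sections~\ref{sec-upper} and~\ref{sec-lower} contain the whole proof of Theorem~\ref{thm-main}. Section~\ref{sec-exact} determines the exact capacity, and Section~\ref{sec-end} lists some open questions.

\section{Problem statement and notations}\label{sec-model}

We write $[a,b]=\{a,\dots,b\}$, which is empty if $a>b$, and $[b]=[1,b]$. For an index set $J$, the tuple $(X_j)_{j\in J}$ is denoted by $X_J$. All random variables are discrete.

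Let $K=N-1$. The files $W_1,\dots,W_K$ are independent and uniform in $\mathbb{F}_2^L$. In the star $S_N$, server $N$ (the \emph{center}) stores every file, and server $i\in[K]$ (a \emph{leaf}) stores only $W_i$. The user picks a uniform index $\theta\in[K]$ and sends a query $Q_i$ to each server $i$, with $(\theta,Q_{[N]})$ independent of the files. The answer $A_i$ is a function of $Q_i$ and of the files on server $i$. A scheme must meet two conditions.

\medskip
\textbf{Reliability:} $W_\theta$ is a function of $\theta$, $Q_{[N]}$ and $A_{[N]}$.\footnote{Leaving $\theta$ out of this list gives the same capacity. The user can append a uniform $u\in\mathbb{Z}_K$ to one query and $u+\theta$ to another, so that the queries determine $\theta$ and each remains private.}

\medskip
\textbf{Privacy:} For each $i\in[N]$, the distribution of $Q_i$ given $\theta=k$ does not depend on $k$.

\medskip
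Since the files are independent of $(\theta,Q_i)$, privacy says exactly that the query and the files of a server together carry no information about $\theta$. It also implies that the distribution of $(Q_i,A_i)$ given $\theta=k$ does not depend on $k$.

As in \cite{SGT}, the \emph{rate} of a scheme is $L/\sum_{i\in[N]}H(A_i)$, and the \emph{capacity} $\mathscr{C}(S_N)$ is the supremum of the rate over all schemes and all $L$.

\section{Upper bound for the PIR capacity}\label{sec-upper}

The center cannot tell which file is wanted, so one of its answers serves for every file. We use this to decode $t$ files for the price of one.

\begin{theorem}\label{thm-upper}
Let $t$ be the largest integer with $1+2+\dots+t\le K$. Then
\[
\mathscr{C}(S_N)\le \frac1t<\frac{1}{\sqrt{2N}-3/2}.
\]
\end{theorem}

\begin{proof}
Fix a scheme, and put $h_i=H(A_i|Q_i)\le H(A_i)$ and $h=h_1+\dots+h_K$. Number the leaves so that $h_1\le\dots\le h_K$. Then
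\begin{equation}\label{eq-avg}
h_1+\dots+h_k\le \frac kK\,h\qquad\text{for } k\in[K].
\end{equation}

Run the scheme $K$ times on the same files, with $\theta=k$ in run $k$. By privacy, all runs can share the query to the center: draw $Q_N$ once, and draw the leaf queries of run $k$ from their conditional distribution given $Q_N$ and $\theta=k$. Let $\mathcal{Q}$ be the list of all these queries, which is independent of the files. Let $A_N$ be the common answer of the center, and $A_i^k$ the answer of leaf $i$ in run $k$. The query and answer of a server have the same distribution in every run, so
\begin{equation}\label{eq-cost}
H(A_N|\mathcal{Q})\le h_N\qquad\text{and}\qquad H(A_i^k|\mathcal{Q})\le h_i.
\end{equation}
For $i>k$ the answer $A_i^k$ can be computed from $\mathcal{Q}$ and $W_i$. Hence, by reliability,
\begin{equation}\label{eq-decode}
W_k\ \text{ is a function of }\ \mathcal{Q},\ A_N,\ A_1^k,\dots,A_k^k\ \text{ and }\ W_{[k+1,K]}.
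\end{equation}
Thus, given $\mathcal{Q}$ and $W_{[t+1,K]}$, the answers $A_N$ and $A_i^k$ with $i\le k\le t$ determine $W_t,W_{t-1},\dots,W_1$ in turn. Therefore
\begin{align}
tL=H(W_{[t]}|\mathcal{Q},W_{[t+1,K]})
&\le h_N+\sum_{k=1}^t(h_1+\dots+h_k)\label{eq-count}\\
&\le h_N+\frac{1+2+\dots+t}{K}\,h\ \le\ \sum_{i\in[N]}H(A_i),\label{eq-finish}
\end{align}
where \eqref{eq-count} uses the subadditivity of entropy and \eqref{eq-cost}, and \eqref{eq-finish} uses \eqref{eq-avg} and the choice of $t$. So the rate is at most $1/t$. Finally, the maximality of $t$ gives $2N\le(t+1)(t+2)<(t+3/2)^2$.
\end{proof}

\begin{remark}
The count \eqref{eq-count} applies to a vertex $v$ of any graph $G=(V,E)$ and any $t$ of its neighbors $u_1,\dots,u_t$. One conditions on all files except the edges $vu_1,\dots,vu_t$ and gets
\[
tL\le H(A_v)+\sum_{i\le k\le t}H(A_{u_i}).
\]
Taken over all $t$, this is the neighbor inequality of \cite{SGT}. Summing the case $t=1$ over all edges, or over a maximum matching, gives their general bound $\mathscr{C}(G)\le\min\{\Delta/|E|,1/\nu(G)\}$, where $\Delta$ is the maximum degree and $\nu(G)$ is the matching number.
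\end{remark}

\section{A retrieval scheme for the star graph}\label{sec-lower}

The next theorem completes the proof of Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-lower}
For every integer $m\ge1$ we have $\mathscr{C}(S_N)\ge (m-1+K/m)^{-1}$. In particular, $\mathscr{C}(S_N)\ge 1/(2\sqrt N-1)$.
\end{theorem}

\begin{proof}
Consider the following scheme.
\begin{itemize}
\item[(a)] Independently of $\theta$, the user gives the files independent uniform colors $c_1,\dots,c_K\in[m]$.
\item[(b)] The center receives the coloring. For each color other than $m$, it returns the sum of the files of that color.
\item[(c)] Leaf $i$ receives a bit $Q_i$ and returns $Q_iW_i$. For $i\ne\theta$ the bit is $1$ exactly when $c_i=c_\theta$, and for $i=\theta$ it is $1$ exactly when $c_\theta=m$.
\end{itemize}

\textbf{Rate:} We have $H(A_N)\le(m-1)L$, and $H(A_i)\le H(Q_i)+H(A_i|Q_i)\le 1+L/m$ for each leaf. Letting $L\to\infty$ gives the first bound. For the second, take $m=\lfloor\sqrt N\rfloor$. Then $(m-\sqrt N)^2\le1$, which rearranges to $m+K/m\le2\sqrt N$.

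\medskip
\textbf{Privacy:} Whatever $\theta$ is, the center sees a uniform coloring, and each leaf sees a bit that equals $1$ with probability $1/m$.

\medskip
\textbf{Reliability:} If $c_\theta=m$, then leaf $\theta$ returns $W_\theta$. Otherwise the center returns the sum of the files of color $c_\theta$, and the leaves return every term of this sum except $W_\theta$.
\end{proof}

\begin{remark}
A leaf that receives $0$ need not reply, so the download varies from run to run, as in \cite{SK}. If one counts the expected number of downloaded bits, the rate $(m-1+K/m)^{-1}$ is reached already with $L=1$. Theorem~\ref{thm-main} remains true if all answers must have fixed length, because the optimal scheme in the next section has this property.
\end{remark}

\section{The exact capacity of the star graph}\label{sec-exact}

The two bounds in Theorem~\ref{thm-main} differ asymptotically by a factor of $\sqrt2$. We now close this gap.

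\begin{theorem}\label{thm-exact}
Let $K=N-1\ge2$, and let $r\geq 2$ be the least integer with $r(r-1)\ge K-1$. Then
\[
\mathscr{C}(S_N)=\frac{r(K+r-2)}{K\big(K-1+r(r-1)\big)}=\frac{1+o(1)}{2\sqrt N}.
\]
\end{theorem}

For $K=2,3,4,5$ the values are $2/3$, $1/2$, $5/12$ and $9/25$.

The proof replaces the count \eqref{eq-count} by the lemma below. The lemma is a counterpart of a bound for exact-repair regenerating codes, proved for linear codes by Prakash and Krishnan \cite{PK} and by Duursma \cite{Duursma}. Inequality \eqref{eq-chain} and the cancellation that follows it are modeled on \cite[Sections 2 and 3]{Duursma}. Tian \cite{Tian} recently removed the linearity assumption for such codes by means of conditional copies, a device that also appears below. What we add is a version for independent variables and its application to PIR.

\begin{lemma}\label{lem}
Let $X_1,\dots,X_K$ be independent random variables with finite ranges. Let $A$ be a function of $X_{[K]}$, and for $1\le i\le k\le K$ let $B_i^k$ be a function of $X_i$. Suppose that each $X_k$ is a function of $A$, $B_1^k,\dots,B_k^k$ and $X_{[k+1,K]}$. Then for every integer $s\ge0$,
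\[
sH(X_{[K]})\le\binom{s+1}{2}H(A)+\sum_{i<k}H(B_i^k)+s\sum_kH(B_k^k),
\]
where the middle sum is over all pairs $1\le i<k\le K$.
\end{lemma}

\begin{proof}
We use induction on $s$, for all such systems of variables at once. The case $s=0$ is trivial, so let $s\ge1$. Put $Z_k=(A,X_{[k+1,K]})$. For each $k$,
\begin{align}
\sum_{i=1}^kH(B_i^k)&\ge H(X_k,B_{k-1}^k,\dots,B_1^k|Z_k)\label{eq-det}\\
&=H(X_k|Z_k)+\sum_{i=1}^{k-1}H(B_i^k|Z_k,X_k,B_{i+1}^k,\dots,B_{k-1}^k)\nonumber\\
&\ge H(X_k|Z_k)+\sum_{i=1}^{k-1}H(B_i^k|Z_i),\label{eq-chain}
\end{align}
where \eqref{eq-det} holds because $B_1^k,\dots,B_k^k$ and $Z_k$ determine $X_k$, and \eqref{eq-chain} holds because $Z_i$ determines every variable in the $i$-th conditioning.

Next, given $X_{[K]}$, draw $Y_1,\dots,Y_K$ independently, with $Y_k$ taken from the conditional distribution of $Z_k$ given $X_k$ alone. The pairs $(X_k,Y_k)$ are then independent, and each is distributed as $(X_k,Z_k)$. Consequently
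\[
H(X_{[K]}|Y_{[K]})=\sum_kH(X_k|Z_k)\qquad\text{and}\qquad H(B_i^k|Y_{[K]})=H(B_i^k|Z_i).
\]
Conditioned on any value of $Y_{[K]}$, the $X_k$ are still independent and all the functional relations in the lemma still hold. Apply the induction hypothesis to each such conditional distribution and average. Since conditioning does not increase the entropy of $A$ or of $B_k^k$, we get
\begin{equation}\label{eq-ind}
(s-1)\sum_kH(X_k|Z_k)\le\binom s2H(A)+\sum_{i<k}H(B_i^k|Z_i)+(s-1)\sum_kH(B_k^k).
\end{equation}
Sum \eqref{eq-chain} over $k$ and combine it with \eqref{eq-ind}. The terms $H(B_i^k|Z_i)$ cancel, leaving
\[
s\sum_kH(X_k|Z_k)\le\binom s2H(A)+\sum_{i<k}H(B_i^k)+s\sum_kH(B_k^k).
\]
By the chain rule, $\sum_kH(X_k|Z_k)=H(X_{[K]}|A)=H(X_{[K]})-H(A)$. As $\binom s2+s=\binom{s+1}2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
For the upper bound, keep the notation of the proof of Theorem~\ref{thm-upper}. By \eqref{eq-decode}, for each value of $\mathcal{Q}$ the lemma applies to $X_k=W_k$, $A=A_N$ and $B_i^k=A_i^k$. Average over $\mathcal{Q}$ and use \eqref{eq-cost}. Since \eqref{eq-avg} gives $\sum_{i<k}h_i\le\sum_k\frac{k-1}{K}h=\frac{K-1}2h$, we obtain
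\begin{equation}\label{eq-family}
2sKL\le s(s+1)\,h_N+(K-1+2s)\,h\qquad\text{for all integers } s\ge0.
\end{equation}
Multiply \eqref{eq-family} for $s=r$ by $K-1-(r-1)(r-2)$, and \eqref{eq-family} for $s=r-1$ by $r(r-1)-(K-1)$. Both factors are nonnegative by the choice of $r$. The sum of the two inequalities is
\[
2K\big(K-1+r(r-1)\big)L\le 2r(K+r-2)\,(h_N+h),
\]
which bounds the rate as claimed.

For the lower bound we follow Yao and Jafar \cite{YJ}. Note that $2\le r\le K$. Put $\beta=\binom{K-2}{r-2}$ and $L=\binom{K-1}{r-1}+\beta$, and write $W_i(j)$ for the $j$-th bit of $W_i$.
\begin{itemize}
\item[(a)] For each $i\in[K]$, the user picks a uniform injection $\pi_i$ from the $r$-subsets of $[K]$ that contain $i$ into $[L]$. These choices are independent of each other and of $\theta$.
\item[(b)] The center receives $\pi_1,\dots,\pi_K$. It returns $\sum_{i\in P}W_i(\pi_i(P))$ for every $r$-subset $P$ of $[K]$.
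\item[(c)] A leaf $i\ne\theta$ receives the unordered set $\{\pi_i(P): i,\theta\in P\}$, and leaf $\theta$ receives the complement of the image of $\pi_\theta$. Each leaf returns the bits of its file in these positions.
\end{itemize}

\textbf{Rate:} The file size is $L=\beta\,\frac{K+r-2}{r-1}$, and the download is $\binom Kr+K\beta=K\beta\,\frac{K-1+r(r-1)}{r(r-1)}$ bits. Their ratio is the stated value.

\medskip
\textbf{Privacy:} The query to the center is independent of $\theta$. Whatever $\theta$ is, each leaf sees a uniform $\beta$-subset of $[L]$.

\medskip
\textbf{Reliability:} For each $P$ containing $\theta$, the other leaves in $P$ supply all terms of the sum for $P$ except $W_\theta(\pi_\theta(P))$. Leaf $\theta$ supplies the remaining bits of $W_\theta$.

\medskip
The asymptotic form follows from $r=\sqrt K+O(1)$.
\end{proof}

\section{Concluding remarks and open questions}\label{sec-end}

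The estimate $\mathscr{C}(S_N)=\Theta(N^{-1/2})$ needs only a common query to the center and a random coloring of the files. One further entropy inequality gives the capacity exactly. We end with two questions.
\begin{enumerate}
\item[1)] Can Lemma~\ref{lem} narrow the gap between the bounds of \cite{KMMTU} for unbalanced complete bipartite graphs?
\item[2)] What is the smallest file size for which the rate in Theorem~\ref{thm-exact} is attained?
\end{enumerate}

\end{document}
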